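\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\0}{\mathbf o}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ac}{\alpha_{\mathsf c}}
\newcommand{\as}{\alpha_{\#}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}

\title{Coincidence of critical parameters for Poisson zoos and loop soups
on graphs of exponential growth, and its failure on
\texorpdfstring{$\mathbb Z^d$}{Zd} for general zoos}
\author{Claude}
\date{Autonomous unpublished manuscript}

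\begin{document}
\maketitle

\begin{abstract}
We prove that on every vertex-transitive graph of exponential growth, the
percolation and susceptibility thresholds of the random walk loop soup
coincide, and that every Bernoulli enhancement strictly lowers the threshold.
Both facts were previously known for regular trees. The coincidence holds for
all irreducible Poisson zoos whose animal sizes have finite moments of every
order, and on unimodular graphs these zoos do not percolate at criticality.
On trees, a finite overlap constant is enough for coincidence and for
sensitivity to enhancements. We show that this fails on $\Z^d$ for every
$d\ge3$. There is a zoo with finite overlap constant which has two distinct
thresholds, is insensitive to small enhancements, and has an infinite cluster
at its critical point.
\end{abstract}

\noindent\textbf{MSC:} 60K35, 82B43, 05C81.\quad
\textbf{Keywords:} Poisson zoo, loop soup, sharpness, enhancement.

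\section{Introduction}\label{sec:intro}

For Bernoulli percolation on a transitive graph, the mean cluster size is
finite in the entire subcritical phase \cite{Men86,AB87,DCT16}. This
coincidence of the percolation and susceptibility thresholds is the starting
point for most of the subcritical theory. We study it for \emph{Poisson zoos}
\cite{RR22,PR25}, where the independent objects are finite connected subgraphs
of unbounded size, called animals; see also \cite{Cha21}. The main example is
the random walk loop soup \cite{LL13,CS16,Lup16}. Large animals are a real
obstacle for the classical proofs. An animal counts only once in Russo's
formula, but a cluster may continue from each of its vertices.

For the loop soup on $\Z^d$, Chang and Sapozhnikov \cite{CS16} showed that the
two thresholds differ if $d=3,4$, and conjectured that they agree if $d\ge5$.
The equality was recently proved on regular trees by Makowiec and Sapozhnikov
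\cite{MS26}. Betz, Drewitz, Klippel and M\"onch \cite{BDKM26} extended it to all
zoos on regular trees with finite overlap constant, which is a second moment
condition on the animal size. They also proved that these zoos are
\emph{sensitive}: an independent Bernoulli percolation of any positive density
lowers the critical intensity. Both papers depend on the tree structure.
The authors of \cite{BDKM26} suggest that the thresholds may coincide for more
general zoos in the mean field regime, and they ask for a theory separating
sensitive from non-sensitive models.

We address these questions in two directions. First, we remove the tree
structure. On every transitive graph of exponential growth, the loop soup has
a single threshold and is sensitive. This covers all non-amenable transitive
graphs, for instance $\mathbb T_3\times\Z^d$ and hyperbolic lattices, as well as
amenable examples such as lamplighter graphs. The coincidence holds for every
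irreducible zoo with finite moments of all orders. Second, we show that finite
overlap is not sufficient on $\Z^d$, however large $d$ is. We construct a zoo
with even lighter tails than the loop soup which has an intermediate phase and
is not sensitive. Its percolation probability jumps at the critical point.

The positive results come from a superlinear differential inequality for the
susceptibility, which is uniform under truncation of the zoo. It rests on a
dichotomy. If the second moment of the cluster size is large, then many animals
are pivotal. If it is small, then large clusters are common, and exponential
growth forces two of them to come close to each other. For sensitivity we also
compare pivotal loops with pivotal edges. Here a trace inequality for the Green
function takes the place of the local surgery of Aizenman and Grimmett
\cite{AG91}, whose cost would be exponential in the length of the loop.

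The counterexample is built from sparse cubic grids of many sizes. Two large
grids in the same region usually do not intersect. Once the intensity is large
enough, however, smaller grids tie them together, and they behave like solid
cubes. No moment of the animal size of order less than $d$ detects this effect.

We do not settle the conjecture of \cite{CS16} on $\Z^d$. The counterexample
shows that a proof has to use more about loops than their size distribution.

Section~\ref{sec:MR} states the results for zoos and the differential
inequality. Section~\ref{sec:LS} treats the loop soup. The theorems on zoos are
proved in Sections~\ref{sec:exp} and~\ref{sec:Zd}, which do not use
Section~\ref{sec:LS}.

\section{Models and results}\label{sec:MR}

Let $G=(V,E)$ be an infinite, connected, vertex-transitive graph of finite
degree $\Delta$, and fix $\0\in V$. We write $B(x,r)$ for balls and
$B_r:=B(\0,r)$. The graph has \emph{exponential growth} if
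\[
\gr:=\lim_{r\to\infty}|B_r|^{1/r}>1.
\]
It is \emph{unimodular} if the mass transport principle
$\sum_xF(\0,x)=\sum_xF(x,\0)$ holds for all automorphism-invariant
$F:V^2\to[0,\infty]$. Cayley graphs and amenable transitive graphs are
unimodular \cite[Chapter~8]{LyP16}.

An \emph{animal} is a finite connected subgraph $A$ with at least one edge. In
expressions such as $|A|$, $x\in A$ or $A\cap K$ we identify it with its vertex
set. An \emph{intensity} is an automorphism-invariant function $\lambda$ from the
animals to $[0,\infty)$. Under $\P_\lambda$, the Poisson zoo contains $N_A$ copies
of $A$, where the $N_A$ are independent Poisson variables with means
$\lambda(A)$. We call $A$ \emph{occupied} if $N_A\ge1$. Let $\cC(x)$ be the vertex
set of the cluster of $x$ in the union of the occupied animals, and put
\[
\cC:=\cC(\0),\qquad \chi(\lambda):=\E_\lambda|\cC|,\qquad
\theta(\lambda):=\P_\lambda(|\cC|=\infty).
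\]
The percolation and susceptibility thresholds of an intensity $\mu$ are
\[
\ac^\mu:=\sup\{\alpha\ge0:\theta(\alpha\mu)=0\},\qquad
\as^\mu:=\sup\{\alpha\ge0:\chi(\alpha\mu)<\infty\},
\]
so that $\as^\mu\le\ac^\mu$. Let $\ac^\mu(\delta)$ be the infimum of all
$\alpha\ge0$ for which the union of the zoo of intensity $\alpha\mu$ and an
independent Bernoulli bond percolation of parameter $\delta$ percolates.
Following \cite{BDKM26}, the zoo is \emph{infinitesimally sensitive} if
$\ac^\mu(\delta)<\ac^\mu$ for all $\delta\in(0,1]$.

We measure the tails of $\mu$ by
\[
m_p(\mu):=\sum_{A\ni\0}\mu(A)|A|^p,\qquad p\ge0.
\]
Since animals through a given vertex are size-biased, $m_p$ corresponds to the
moment of order $p+1$ of the size of a typical animal. The overlap constant of
\cite{BDKM26} is $m_1(\mu)$. We write $\mu_T(A):=\mu(A)\mathbf 1\{|A|\le T\}$ for
the truncated intensity. Finally, $\mu$ is \emph{irreducible} if every edge of
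$G$ lies in an animal of positive intensity.

\begin{theorem}\label{thm:exp}
Let $G$ have exponential growth. Let $\mu$ be irreducible, with
$m_p(\mu)<\infty$ for all $p$.
\begin{enumerate}
\item\label{it:co} We have $0<\as^\mu=\ac^\mu<\infty$.
\item\label{it:bounds} There are $C,\gamma<\infty$ such that
$\chi(\alpha\mu)\le C(\ac^\mu-\alpha)^{-\gamma}$ for $0\le\alpha<\ac^\mu$. For every
$\beta>1$ there is $c>0$ such that
$\theta(\alpha\mu)\ge c(\alpha-\ac^\mu)^\beta$ for
$\ac^\mu\le\alpha\le\ac^\mu+1$.
\item\label{it:crit} If $G$ is unimodular, then there are $C,c>0$ such that
$\P_{\ac^\mu\mu}(|\cC|\ge n)\le Cn^{-c}$ for all $n\ge1$. In particular, there is
no infinite cluster at the critical point.
\end{enumerate}
\end{theorem}

\begin{remark}
For Bernoulli percolation, part~\ref{it:crit} is a theorem of Hutchcroft
\cite{Hut20}, and our proof of this part adapts his. The main point is
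part~\ref{it:co}. For the Boolean model of Euclidean balls, related sharpness
results are proved in \cite{DRT20,DT22}.
\end{remark}

Our second result shows that the theorems of \cite{BDKM26} for trees do not
carry over to the lattice in any dimension $d\ge3$.

\begin{theorem}\label{thm:Zd}
Let $d\ge3$ and $\alpha_0\in(0,1)$. There is an irreducible intensity $\mu$ on
$\Z^d$ with $m_p(\mu)<\infty$ for all $p<d-1$, and thus with finite overlap
constant, which has the following properties.
\begin{enumerate}
\item\label{it:gap} The thresholds differ: $0<\as^\mu\le\alpha_0<1=\ac^\mu$.
\item\label{it:jump} The zoo percolates at its critical point: $\theta(\mu)>0$.
\item\label{it:insens} There is $\delta_0=\delta_0(d)>0$ such that
$\ac^\mu(\delta)=1$ for all $\delta\le\delta_0$.
\item\label{it:trunc} Every truncation satisfies $\ac^{\mu_T}\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
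\item For comparison, the loop soup on $\Z^d$ has finite $m_p$ only for
$p<d/2-1$. Its thresholds differ in dimensions three and four because a single
generation of loops already has infinite mean size, so that $\as=0$
\cite{CS16}. In Theorem~\ref{thm:Zd} both transitions are non-trivial.
\item Independent bond percolation behaves differently. Its two thresholds
always coincide \cite{AB87}. For summable kernels with connected support on
$\Z^d$, $d\ge2$, the truncated thresholds converge to the threshold
\cite{Moe26}. The classical example with a jump, due to Aizenman and Newman
\cite{AN86}, is one-dimensional, and a jump is excluded on transitive graphs
with $p_c<1$ in the recent preprint \cite{OAI26}.
\end{enumerate}
\end{remark}

We now state the differential inequality. Say that an animal $A$ \emph{joins}
$x$ to $z$ if $x\nlra z$ and $A$ meets both $\cC(x)$ and $\cC(z)$. For intensities
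$\lambda,\sigma$ set
\[
D_\lambda(\sigma):=\sum_A\sigma(A)\sum_{z\in V}
\P_\lambda(A\text{ joins }\0\text{ to }z).
\]
This is the formal derivative of $\chi$ at $\lambda$ in the direction $\sigma$. A
family $\mathcal M$ of intensities is called \emph{uniform} if
$\sup_{\lambda\in\mathcal M}m_p(\lambda)<\infty$ for all $p$, and if there are
$a>0$ and $T_0<\infty$ such that for each $\lambda\in\mathcal M$, every edge lies
in an animal from
\begin{equation}\label{eq:B}
\mathfrak B_\lambda:=\{A:\ |A|\le T_0,\ \lambda(A)\ge a\}.
\end{equation}

\begin{proposition}\label{prop:main}
Let $G$ have exponential growth and let $\mathcal M$ be uniform. There are
$\eta>0$ and $\chi_0<\infty$ such that
\[
D_\lambda(\lambda)\ge\chi(\lambda)^{1+\eta}\qquad
\text{for all }\lambda\in\mathcal M\text{ with }\chi_0\le\chi(\lambda)<\infty.
\]
\end{proposition}

We apply it through the next lemma. Its first part is the openness argument of
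Aizenman and Newman \cite{AN84}; see \cite{BDKM26} for zoos.

\begin{lemma}\label{lem:basic}
Let $\lambda,\sigma$ be intensities with $\chi(\lambda)<\infty$.
\begin{enumerate}
\item\label{it:open} If $m_1(\sigma)\chi(\lambda)<1$, then
$\chi(\lambda+\sigma)<\infty$.
\item\label{it:int} Let $c,\eta,t>0$. If $\chi(\lambda+t\sigma)<\infty$ and
$D_{\lambda+s\sigma}(\sigma)\ge c\,\chi(\lambda+s\sigma)^{1+\eta}$ for all
$s\in[0,t]$, then $t\le(c\eta)^{-1}\chi(\lambda)^{-\eta}$.
\end{enumerate}
\end{lemma}

We freely use the Mecke formula and the Harris inequality \cite{LP18}, and the
BK inequality for Poisson processes \cite{vdB96}. Connections are called
\emph{disjoint} if they use different copies of animals. We also use the
following Markov property. For finite $K$, the event $\{\cC(x)=K\}$ depends only
on the animals meeting $K$. Hence, given this event, the animals avoiding $K$
have their original law. The constants $c,C$ may change from line to line.

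\section{The random walk loop soup}\label{sec:LS}

Let $P$ be the transition matrix of simple random walk on $G$; it is symmetric.
Give the weight $n^{-1}\prod_{i=0}^{n-1}P(x_i,x_{i+1})$ to each closed path
$(x_0,\dots,x_n)$ with $x_n=x_0$ and $n\ge2$. In this section, $\mu(A)$ is the
total weight of the closed paths with trace $A$. The zoo of intensity
$\alpha\mu$ is then the trace of the loop soup at level $\alpha$, in the
normalization of \cite{CS16,BDKM26}. We drop $\mu$ from the notation for the
thresholds.

\begin{theorem}\label{thm:loop}
Consider the loop soup on a transitive graph of exponential growth.
\begin{enumerate}
\item\label{it:loopco} We have $0<\as=\ac<\infty$, and the other conclusions of
Theorem~\ref{thm:exp} hold as well.
\item\label{it:loopsens} The loop soup is infinitesimally sensitive. More
precisely, there are $c,C>0$ such that
\[
\ac(\delta)\le\ac-c\,\delta^{C}\qquad\text{for all }\delta\in(0,1].
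\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The metric graph loop soup contains an independent Bernoulli enhancement
of the discrete one. The construction in \cite[Section~3]{BDKM26} uses only the
cables at one vertex and applies to every regular graph. As explained there,
sensitivity then gives $\widetilde\alpha_{\mathsf c}<\ac=\as$ for the metric graph
threshold $\widetilde\alpha_{\mathsf c}$.
\item On regular trees the exact critical exponents are known \cite{MS26}. Our
bound on the exponent $\gamma$ is not sharp.
\end{enumerate}
\end{remark}

We use two known facts. On a transitive graph of exponential growth,
Varopoulos' estimate \cite[Section~14]{Woe00} states that
\begin{equation}\label{eq:heat}
\sup_{x,y}P^n(x,y)\le Ce^{-cn^{1/3}},\qquad n\ge0.
\end{equation}
For $U\subseteq V$ let $\cG_U$ be the Green function of the walk killed on
leaving $U$, extended by zero outside $U\times U$. Put $\cG:=\cG_V$ and
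$g_*:=\cG(\0,\0)<\infty$. Then \cite[Proposition~18]{LeJ11}
\begin{equation}\label{eq:logG}
\mu(A:\ u\in A\subseteq U)=\log\cG_U(u,u),\qquad u\in U.
\end{equation}
For a finite non-empty set $H$, the norm of the symmetric matrix $\cG|_{H\times H}$ is
at most its largest row sum. By \eqref{eq:heat}, for a suitable constant $C_0$,
\begin{equation}\label{eq:norm}
\|\cG|_{H\times H}\|\le\sum_{n\ge0}\min\big\{1,C|H|e^{-cn^{1/3}}\big\}
\le\Gamma(|H|),\qquad\Gamma(k):=C_0\log^3(ek).
\end{equation}

The next lemma compares loops that meet two sets with loops that meet the first
set and only pass next to the second. Let $\partial H$ denote the set of vertices
outside $H$ with a neighbor in $H$.

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $K,H\subset V$ be finite, non-empty and disjoint, and put $W:=V\setminus H$.
Then
\begin{multline*}
\mu(A:\ A\text{ meets }K\text{ and }H)\\
\le g_*\Gamma(|H|)\Big(|K\cap\partial H|+\sum_{u\in\partial H\setminus K}
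\mu(A:\ u\in A\subseteq W,\ A\cap K\ne\varnothing)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
The kernel $\mathcal R:=\cG_W-\cG_{W\setminus K}$ is the total $P$-weight of the
paths in $W$ that visit $K$. Let $h(u,k)$ be the probability that the walk from
$u$ first hits $K\cup H$ at $k$. Decomposing at the first and last visit to $K$
gives
\[
\mathcal R(u,v)=\sum_{k,k'\in K}h(u,k)\,\cG_W(k,k')\,h(v,k').
\]
Green functions of symmetric walks are positive semidefinite. Hence so are
$\mathcal R$ and
\[
\mathcal E(y,z):=\sum_{u,v\in\partial H}P(y,u)\mathcal R(u,v)P(v,z),
\qquad y,z\in H.
\]
The latter is the weight of the excursions from $H$ that go from $y$ to $z$ and
visit $K$.

A closed path of length $n$ that meets $K$ and $H$ contains such an excursion,
starting at one of its $n$ cyclic times. Summing over this time cancels the
factor $1/n$. The rest of the path goes from $z$ back to $y$. Therefore
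\[
\mu(A:\ A\text{ meets }K\text{ and }H)
\le\sum_{y,z\in H}\mathcal E(y,z)\cG(z,y)
\le\Gamma(|H|)\operatorname{Tr}\mathcal E,
\]
by \eqref{eq:norm} and positive semidefiniteness. Since
$2\mathcal R(u,v)\le\mathcal R(u,u)+\mathcal R(v,v)$ and $P$ is doubly stochastic,
$\operatorname{Tr}\mathcal E\le\sum_{u\in\partial H}\mathcal R(u,u)$. For $u\in K$ we
have $\mathcal R(u,u)\le g_*$. For $u\notin K$, \eqref{eq:logG} gives
\[
\mu(A:\ u\in A\subseteq W,\ A\cap K\ne\varnothing)
=\log\cG_W(u,u)-\log\cG_{W\setminus K}(u,u)\ge\mathcal R(u,u)/g_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
\emph{Part a).} Loops of length two make $\mu$ irreducible. The closed paths of
length $n$ through $\0$ have total weight at most $P^n(\0,\0)$. Thus
$m_p(\mu)\le\sum_nn^pP^n(\0,\0)<\infty$ by \eqref{eq:heat}, and
Theorem~\ref{thm:exp} applies.

\emph{Part b).} Let $\mathsf e$ be the intensity giving mass one to each single
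edge. The zoo of intensity $s\mathsf e$ is Bernoulli percolation with parameter
$1-e^{-s}$. The intensities
\[
\lambda=\alpha\mu+s\mathsf e,\qquad\alpha\in[\ac/2,\ac],\quad s\in[0,1],
\]
form a uniform family. Take one of them with $\chi:=\chi(\lambda)<\infty$. We
claim that, uniformly in $\lambda$,
\begin{equation}\label{eq:compare}
D_\lambda(\mu)\le C\log^3(e\chi)\,D_\lambda(\mathsf e)+C.
\end{equation}

Fix $z$ and condition on $\cC(z)=H$, where $\0\notin H$. Then $\cC$ is the cluster
of $\0$ in the zoo restricted to $W=V\setminus H$, whose law we denote by $\P^W$.
Let $u\in W$. If $\0\lra u$, at most one copy of an animal through $u$ is
indispensable for this connection, because in a shortest chain of animals from
$\0$ to $u$ only the last one contains $u$. As $\alpha\mu\le\lambda$, the Mecke
formula yields
\[
\alpha\,\E^W\big[\mathbf 1\{u\notin\cC\}\,
\mu(A:\ u\in A\subseteq W,\ A\cap\cC\ne\varnothing)\big]\le\P^W(u\in\cC).
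\]
Apply Lemma~\ref{lem:trace} with $K=\cC$, average over $H$ and sum over $z$. This
gives
\begin{align*}
D_\lambda(\mu)&\le g_*(1+\alpha^{-1})\sum_z\E_\lambda\big[\Gamma(|\cC(z)|)\,
|\cC\cap\partial\cC(z)|;\ \0\nlra z\big]\\
&\le C\sum_{u}\sum_{v\sim u}\E_\lambda\big[\Gamma(|\cC(v)|)\,|\cC(v)|;\
\0\lra u,\ \0\nlra v\big].
\end{align*}
Without the factor $\Gamma$, the double sum equals $D_\lambda(\mathsf e)$. So the
event $|\cC(v)|\le\chi^8$ contributes at most
$C\Gamma(\chi^8)D_\lambda(\mathsf e)$. For $k>\chi^8$ we have
$\Gamma(k)\le C\sqrt k\le Ck\chi^{-4}$. Given $\cC\not\ni v$, the size of $\cC(v)$ is
stochastically dominated by that of an unconditioned cluster. The remaining
contribution is therefore at most $C\chi\cdot\chi^{-4}\,\E_\lambda|\cC|^2$. This is
bounded, because $\E_\lambda|\cC|^2\le C\chi^3$ by Lemma~\ref{lem:second} below with
$T=0$. We have proved \eqref{eq:compare}.

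Now $D_\lambda(\lambda)=\alpha D_\lambda(\mu)+sD_\lambda(\mathsf e)$. By
Proposition~\ref{prop:main} and \eqref{eq:compare}, there is $\chi_1<\infty$ with
\begin{equation}\label{eq:edge}
D_\lambda(\mathsf e)\ge\chi^{1+\eta/2}\qquad\text{whenever }\chi_1\le\chi<\infty.
\end{equation}
Put $\alpha:=\ac-c\delta^{2/\eta}$. Lemma~\ref{lem:basic}\,\ref{it:open} and
part~a) give $\chi(\alpha\mu)\ge(m_1(\mu)\,c\,\delta^{2/\eta})^{-1}$. We can thus
choose $c>0$, independently of $\delta\in(0,1]$, such that
\[
\alpha\ge\ac/2,\qquad\chi(\alpha\mu)\ge\chi_1,\qquad
(2/\eta)\chi(\alpha\mu)^{-\eta/2}<\delta/2.
\]
By \eqref{eq:edge} and Lemma~\ref{lem:basic}\,\ref{it:int}, the intensity
$\lambda':=\alpha\mu+\frac\delta2\mathsf e$ has infinite susceptibility.
Theorem~\ref{thm:exp}, applied to $\lambda'$, shows that $\theta(t\lambda')>0$ for
all $t\in(1,2]$. The Bernoulli part of $t\lambda'$ has parameter at most $\delta$.
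Letting $t\downarrow1$ gives $\ac(\delta)\le\alpha$.
\end{proof}

\section{Analysis of Poisson zoos on graphs of exponential growth}
\label{sec:exp}

Subsection~\ref{sec:general} collects estimates that hold on every transitive
graph. Exponential growth enters in Subsection~\ref{sec:diff}, where we prove
Proposition~\ref{prop:main}. The last two subsections prove
Theorem~\ref{thm:exp}.

\subsection{Estimates on general transitive graphs}\label{sec:general}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
\emph{Part a).} Superpose independent zoos of intensities $\lambda$ and $\sigma$.
A shortest chain of animals from $\0$ to $z$ consists of $k\ge0$ distinct animals
of the second zoo and $k+1$ disjoint, possibly trivial, connections in the
first. Sum over the endpoints of these connections, including $z$. The Mecke
formula and the BK inequality give
$\chi(\lambda+\sigma)\le\sum_{k\ge0}m_1(\sigma)^k\chi(\lambda)^{k+1}$.

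\emph{Part b).} Fix a finite family of animals and a member $A$ of it. An
increment of intensity $\varepsilon\sigma$ adds $A$ and no other member with
probability $\varepsilon\sigma(A)+O(\varepsilon^2)$. Exhausting the set of
animals, we see that the lower right derivative of
$s\mapsto\chi(\lambda+s\sigma)$ is at least $D_{\lambda+s\sigma}(\sigma)$. The
non-decreasing function $-\chi(\lambda+s\sigma)^{-\eta}$ therefore has derivative
at least $c\eta$ almost everywhere on $[0,t]$. Its total increment is at least
$c\eta t$ and at most $\chi(\lambda)^{-\eta}$.
\end{proof}

The next lemma says that a large second moment requires many pivotal animals.
The decomposition at a last pivotal object goes back to Aizenman and Barsky
\cite{AB87}.

\begin{lemma}[Second moment]\label{lem:second}
Let $m_0(\lambda)<\infty$ and $\chi:=\chi(\lambda)<\infty$. For every $T\ge0$,
\[
\E_\lambda|\cC|^2\le\chi^2+T\chi D_\lambda(\lambda)
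+\chi^3\sum_{A\ni\0,\ |A|>T}\lambda(A)|A|^2.
\]
\end{lemma}

\begin{proof}
Clusters are finite and contain finitely many copies of animals. Suppose that
$x$ and $y$ are both connected to a finite set $S$. Give each copy of an animal
capacity one, and attach $x$ and $y$ to a sink by two links of capacity one. The
max-flow min-cut theorem gives the following alternative. Either $S$ has
disjoint connections to $x$ and to $y$, or the removal of a single copy
separates $S$ from $\{x,y\}$.

Let $x,y\in\cC$ and take $S=\{\0\}$. By the BK inequality, the first case
contributes at most $\chi^2$ to $\E_\lambda|\cC|^2$. In the second case, choose a
separating copy $A$ for which the cluster $K$ of $\0$ after its removal is
largest. Then $A$ meets $K$, and $A\setminus K$ is connected to $x$ and to $y$ by
animals avoiding $K$. These connections can be chosen disjointly. Otherwise some
copy $A'$ avoiding $K$ would separate $A\setminus K$ from $\{x,y\}$. Removing only
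$A'$ would then separate $\0$ from $\{x,y\}$ and leave a cluster containing
$K\cup A$, contrary to the choice of $A$.

For a finite set $K$, let $f(A,K)\le|A|\chi$ be the expected number of vertices
connected to $A\setminus K$ by animals avoiding $K$. By the Mecke formula, the
Markov property and the BK inequality, the second case contributes at most
\[
\sum_A\lambda(A)\,\E_\lambda\big[f(A,\cC)^2;\ A\cap\cC\ne\varnothing\big].
\]
The same sum with $f$ in place of $f^2$ equals $D_\lambda(\lambda)$. So the animals
with $|A|\le T$ contribute at most $T\chi D_\lambda(\lambda)$. For the others, use
$f^2\le|A|^2\chi^2$ and
$\P_\lambda(A\cap\cC\ne\varnothing)\le\sum_{u\in A}\P_\lambda(\0\lra u)$.
\end{proof}

For bounded animals, the argument of Duminil-Copin and Tassion \cite{DCT16}
applies. We repeat it to record the dependence on the bound.

\begin{lemma}[Bounded animals]\label{lem:bounded}
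Suppose that $\lambda(A)=0$ for $|A|>T$ and that $\chi(\lambda)=\infty$. Then
$\theta(s\lambda)\ge1-s^{-1/T}$ for all $s\ge1$.
\end{lemma}

\begin{proof}
For a finite set $W\ni\0$, let $\cC_W$ be the cluster of $\0$ formed by the
animals contained in $W$, and set
\[
\varphi_s(W):=\sum_{A\not\subseteq W}s\lambda(A)\,
\P_{s\lambda}(A\cap\cC_W\ne\varnothing).
\]
Let $U$ be finite, and let $\chi_U$ be the largest mean size of the cluster of a
vertex when only animals contained in $U$ are used. Given $x\in U$, map $\0$ to
$x$ by an automorphism and let $W_x$ be the image of $W$. Reveal the cluster $K$
of $x$ formed by the animals contained in $W_x\cap U$. Every further vertex in the
cluster of $x$ is connected, by animals avoiding $K$, to an occupied animal that
meets $K$ and is not contained in $W_x$. These two classes of animals are
disjoint and unrevealed. Hence $\chi_U\le|W|+T\varphi_s(W)\chi_U$. Since
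$\chi_U\to\infty$ as $U\uparrow V$, we obtain $\varphi_s(W)\ge1/T$ for $s\ge1$.

Let $\theta_n(s):=\P_{s\lambda}(\0\lra V\setminus B_n)$, and let $\mathcal W$ be the
set of vertices not connected to $V\setminus B_n$. The event $\{\mathcal W=W\}$
does not depend on the animals contained in $W$. Russo's formula gives
\[
s\,\theta_n'(s)=\sum_{W\ni\0}\P_{s\lambda}(\mathcal W=W)\,\varphi_s(W)
\ge\frac{1-\theta_n(s)}T.
\]
Integrate from $1$ to $s$ and let $n\to\infty$.
\end{proof}

\subsection{The differential inequality}\label{sec:diff}

From now on $G$ has exponential growth, $\mathcal M$ is a uniform family, and
$\lambda\in\mathcal M$ satisfies $\chi:=\chi(\lambda)<\infty$. Constants depend only
on $G$ and $\mathcal M$. We need two observations.

The first is due to Hutchcroft \cite{Hut16}. Let $\kappa_r$ be the minimum of
$\P_\lambda(\0\lra y)$ over $y\in B_r$. The Harris inequality gives
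$\kappa_r^k\le\kappa_{kr}\le\chi/|B_{kr}|$. Letting $k\to\infty$, we find for each
$r\ge1$ a vertex
\begin{equation}\label{eq:kappa}
y_r\in B_r\quad\text{with}\quad\P_\lambda(\0\lra y_r)\le\gr^{-r}.
\end{equation}

The second is insertion tolerance. Recall \eqref{eq:B} and put $b:=1-e^{-a}$.
Let $\omega$ be the set of occupied animals. Adding $A_1,\dots,A_k$ to $\omega$ has
the same effect on its law as conditioning them to be occupied. So for every
event $F$ and all $A_1,\dots,A_k\in\mathfrak B_\lambda$,
\begin{equation}\label{eq:insert}
\P_\lambda(\omega\cup\{A_1,\dots,A_k\}\in F)\le b^{-k}\,\P_\lambda(\omega\in F).
\end{equation}

The following lemma is the counterpart of Lemma~\ref{lem:second}. It is effective
when the second moment is small.

\begin{lemma}\label{lem:close}
Put $R:=\E_\lambda|\cC|^2/\chi^2\in[1,\infty)$. There are constants $c,q>0$ such
that
\[
D_\lambda(\lambda)\ge c\,\chi^2R^{-q}.
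\]
\end{lemma}

\begin{proof}
Let $n:=R\chi$. For a kernel $Q$ write $Q(K,K):=\sum_{x,y\in K}Q(x,y)$. We claim
that there is $\varrho=\varrho(G)\in(0,1)$ with the following property. For every
$r\ge1$ there is a stochastic kernel $Q$, with $Q(x,\cdot)$ supported in $B(x,r)$,
such that
\begin{equation}\label{eq:Q}
\E_\lambda\big[(|\cC|\wedge n)\,Q(\cC,\cC)\big]\le R^{3/2}\chi^2\varrho^r.
\end{equation}
If $G$ is non-amenable, then the norm $\varrho$ of the simple random walk kernel
$P$ on $\ell^2(V)$ is less than one. For $Q:=P^r$ we get
$Q(\cC,\cC)\le\varrho^r|\cC|$, which implies \eqref{eq:Q}. If $G$ is amenable, then
it is unimodular. Let $Q(x,\cdot)$ be uniform on the vertices $y$ for which
$(x,y)$ is an automorphic image of $(\0,y_r)$. By mass transport, the
Cauchy--Schwarz inequality and \eqref{eq:kappa}, the left side of \eqref{eq:Q}
equals
\[
\E_\lambda\big[(|\cC|\wedge n)\,|\cC|;\ \0\lra y_r\big]
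\le n\sqrt R\,\chi\,\gr^{-r/2}.
\]
This proves the claim with $\varrho=\gr^{-1/2}$.

Let $r$ be the least integer with $R^{3/2}\varrho^r\le1/4$. From
$k\wedge n\ge k-k^2/(4n)$ we get $\E_\lambda[|\cC|\wedge n]\ge\frac34\chi$. The
Harris inequality then gives
\[
\sum_{x,y}Q(x,y)\,\E_\lambda\big[|\cC(y)|\wedge n;\ \0\lra x\big]\ge\tfrac34\chi^2.
\]
By \eqref{eq:Q}, the event $\0\lra y$ contributes at most $\frac14\chi^2$ to this
sum. Therefore
\begin{equation}\label{eq:X}
\sum_{x,y,z}Q(x,y)\,\P_\lambda(\0\lra x,\ y\lra z,\ \0\nlra z)\ge\tfrac12\chi^2.
\end{equation}

For $y\in B(x,r)$, cover the edges of a geodesic from $x$ to $y$ by at most $r$
animals from $\mathfrak B_\lambda$, and add them one at a time. On the event in
\eqref{eq:X}, one of them joins $\0$ to $z$ just before it is added. By
\eqref{eq:insert}, the probability in \eqref{eq:X} is at most
\[
b^{-r}\sum_{A\in\mathfrak B_\lambda:\ A\cap B(x,r)\ne\varnothing}
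\P_\lambda(A\text{ joins }\0\text{ to }z).
\]
Each $A\in\mathfrak B_\lambda$ appears for at most $T_0|B_r|$ vertices $x$ and has
$\lambda(A)\ge a$. Summing, we obtain
\[
\tfrac12\chi^2\le a^{-1}T_0\big((\Delta+1)/b\big)^rD_\lambda(\lambda).
\]
Since $r\le C(1+\log R)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $Y:=\max\{1,D_\lambda(\lambda)/\chi\}$, and let $q$ be as in
Lemma~\ref{lem:close}. Apply Lemma~\ref{lem:second} with $T:=\chi^{1/(2q)}\ge1$.
The sum over $|A|>T$ is at most $m_{2q+2}(\lambda)T^{-2q}\le C/\chi$. Hence
\[
R\le1+TY+C\le C'\,TY.
\]
Lemma~\ref{lem:close} now gives $c\chi\le YR^q\le C\chi^{1/2}Y^{q+1}$, that is,
$Y\ge c\chi^{1/(2q+2)}$. The proposition follows with $\eta:=1/(2q+3)$ and
$\chi_0$ large enough.
\end{proof}

\subsection{Coincidence of the critical parameters}

The inequality holds with the same constants for all truncations of $\mu$. At
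$\as^\mu$ the truncated susceptibility is already large, so it has to blow up
soon afterwards. We can then use the result for bounded animals.

\begin{proof}[Proof of Theorem~\ref{thm:exp}\,\ref{it:co} and \ref{it:bounds}]
Write $\as:=\as^\mu$ and $\alpha_T:=\as^{\mu_T}$, with $\mu_\infty:=\mu$.
Lemma~\ref{lem:basic}\,\ref{it:open} with $\lambda=0$ gives
$\as\ge1/m_1(\mu)>0$. There are finitely many orbits of edges. By
irreducibility, there are thus $T_0$ and $a_0>0$ such that every edge lies in an
animal with $|A|\le T_0$ and $\mu(A)\ge a_0$. Choose $\bar\alpha$ with
$1-e^{-\bar\alpha a_0}>1/\gr$. For $T\ge T_0$, the bound \eqref{eq:kappa} with
$r=1$ fails for $\bar\alpha\mu_T$, so $\chi(\bar\alpha\mu_T)=\infty$. Hence
$\as\le\alpha_T\le\bar\alpha$. Moreover, $\chi(\alpha_T\mu_T)=\infty$ by
Lemma~\ref{lem:basic}\,\ref{it:open}.

The intensities $\alpha\mu_T$ with $\alpha\in[\as/2,\bar\alpha]$ and
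$T_0\le T\le\infty$ form a uniform family. For them,
Proposition~\ref{prop:main} and Lemma~\ref{lem:basic}\,\ref{it:int} with
$\sigma=\mu_T$ give
\begin{equation}\label{eq:blow}
\alpha_T-\alpha\le(\bar\alpha/\eta)\,\chi(\alpha\mu_T)^{-\eta}\qquad
\text{whenever }\chi_0\le\chi(\alpha\mu_T)\le\infty.
\end{equation}
For $T=\infty$ this yields $\chi(\alpha\mu)\le C(\as-\alpha)^{-1/\eta}$ for all
$\alpha<\as$.

Next apply Lemma~\ref{lem:basic}\,\ref{it:open} with $\lambda=\as\mu_T$ and
$\sigma=\as(\mu-\mu_T)$. Since $\chi(\as\mu)=\infty$, for every $p$ we have
\[
\chi(\as\mu_T)\ge\frac{T^p}{\as\,m_{p+1}(\mu)}.
\]
Together with \eqref{eq:blow}, this shows that for each $k$ we have
$\alpha_T-\as\le T^{-k}$ once $T$ is large. For small $\varepsilon>0$ take
$T:=\lceil(2/\varepsilon)^{1/k}\rceil$. Then
$\chi((\as+\varepsilon/2)\mu_T)=\infty$, and Lemma~\ref{lem:bounded} gives
\[
\theta\big((\as+\varepsilon)\mu\big)\ge\theta\big((\as+\varepsilon)\mu_T\big)
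\ge c\,\varepsilon/T\ge c\,\varepsilon^{1+1/k}.
\]
Thus $\ac^\mu=\as$. As $k$ is arbitrary and $\theta$ is monotone,
part~\ref{it:bounds} follows too.
\end{proof}

\subsection{The critical point on unimodular graphs}

We adapt the two-ghost argument of \cite{Hut20}, which builds on the work of
Aizenman, Kesten and Newman \cite{AKN87}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}\,\ref{it:crit}]
Let $\lambda=\alpha\mu$ with $\ac^\mu/2\le\alpha<\ac^\mu$. These intensities form a
uniform family, and $\chi(\lambda)<\infty$ by part~\ref{it:co}. Put
\[
Z:=\sum_{A:\ A\cap\cC\ne\varnothing}\big(\lambda(A)-N_A\big).
\]
Explore $\cC$ one vertex at a time, revealing in each step all unrevealed counts
of animals through the current vertex. Then $Z$ is the value after $|\cC|$ steps
of a martingale whose increments have conditional variance at most
$m_0(\lambda)$. Hence $\E_\lambda[|Z|;|\cC|\le k]\le\sqrt{m_0(\lambda)k}$. Summing
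over $k=2^jn$, $j\ge0$, gives
\begin{equation}\label{eq:mart}
\E_\lambda\Big[\frac{|Z|}{|\cC|\vee n}\Big]\le Cn^{-1/2}.
\end{equation}

Let $w(A)$ be either $\lambda(A)$ or $N_A$, and let $x$ send to $y$ the mass
\[
\frac1{|\cC(x)|\vee n}\sum_{A\ni y:\ A\cap\cC(x)\ne\varnothing}\frac{w(A)}{|A|}.
\]
In both cases the expected mass received is at most $m_0(\lambda)$. Apply the
mass transport principle to both choices, use the Mecke formula for the second,
and subtract. With $\phi(k):=\min\{1,k/n\}$ we get
\[
\E_\lambda\Big[\frac Z{|\cC|\vee n}\Big]
=\sum_{A\ni\0}\frac{\lambda(A)}{|A|}\,
\E_\lambda\Big[\sum_K\phi(|K|)-\phi\Big(\sum_K|K|\Big)\Big],
\]
where $K$ runs over the clusters meeting $A$. The last integrand is
non-negative. It is at least one if $A$ meets two clusters of size at least $n$.
By \eqref{eq:mart} and invariance, this event has probability at most
$Cn^{-1/2}$ for every $A\in\mathfrak B_\lambda$.

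Suppose that $\0$ and $y_r$ lie in different clusters of size at least $n$. If we
add animals from $\mathfrak B_\lambda$ along a geodesic between them, then one of
these meets two such clusters just before it is added. The Harris inequality,
\eqref{eq:kappa} and \eqref{eq:insert} therefore give
\[
\P_\lambda(|\cC|\ge n)^2\le\gr^{-r}+Crb^{-r}n^{-1/2}.
\]
Taking $r$ to be a small multiple of $\log n$ gives
$\P_\lambda(|\cC|\ge n)\le Cn^{-c}$, uniformly in $\alpha$. The event
$\{|\cC|\ge n\}$ is witnessed by finitely many animals, so the bound passes to the
limit $\alpha\uparrow\ac^\mu$.
\end{proof}

\section{Analysis of a zoo of grids on \texorpdfstring{$\Z^d$}{Zd}}\label{sec:Zd}

We now prove Theorem~\ref{thm:Zd}. In this section, distances and balls refer to
the supremum norm, and $\0$ is the origin.

The zoo has widely separated scales, as in the multiscale Boolean model of
\cite{MPV01}. The mesh sizes are chosen so that a grid of level $j$ is caught by
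surrounding grids of the next $g(j)$ levels, but typically not by larger ones.
Percolation thus reduces to a one-dimensional covering problem for the levels,
in the spirit of Shepp \cite{She72}. This problem does not see the small scales.

\subsection{The construction}

Fix the constants
\[
L:=65^{2d},\qquad\varepsilon:=\delta_0:=(2L)^{-2},\qquad
c_0:=1-\exp(-\alpha_0\varepsilon2^{-d}),
\]
and the scales $\ell_k:=16^{k^2}$. Choose $k_0\ge3$ so large that
\begin{equation}\label{eq:k0}
(1-c_0/2)^{\ell_k/(8\ell_{k-1})}\le2^{-k}\qquad\text{for all }k>k_0.
\end{equation}
For $j\ge k_0$ and $k>k_0$ put
\[
g(j):=\big\lceil\varepsilon^{-1}\log(j\log^2j)\big\rceil,\qquad
s(k):=\min\{j\ge k_0:\ j+g(j)\ge k\}\le k-1.
\]
The mesh sizes are $w_{k_0}:=1$ and $w_k:=\ell_{s(k)}/4$. Since $j+g(j)$ is
increasing, for $k_0\le j<k$ we have
\begin{equation}\label{eq:mesh}
w_k\le\ell_j/4\quad\text{if }k\le j+g(j),\qquad
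s(k)>j\quad\text{if }k>j+g(j).
\end{equation}

A \emph{cube of level} $k\ge k_0$ is a set $Q=z+\{0,\dots,\ell_k\}^d$ with
$z\in\Z^d$. A \emph{chord} of $Q$ is an axis-parallel lattice segment of length
$\ell_k$ contained in $Q$. The \emph{grid} $A(Q)$ is the union of the chords that
meet $z+w_k\Z^d$. It is connected and determines $Q$. We set
\[
\mu(A(Q)):=\varepsilon(\ell_k+1)^{-d}\qquad\text{for }Q\text{ of level }k,
\]
and $\mu(A):=0$ for all other animals. A cube is called occupied if its grid is.
As $w_k$ divides $\ell_k$, the function $\mu$ is invariant under all automorphisms
of $\Z^d$. It is irreducible because $w_{k_0}=1$.

Since $k-s(k)\le g(k)=O(\log k)$, we have $\ell_k/w_k=\ell_k^{o(1)}$. A grid of
level $k$ consists of $d(\ell_k/w_k+1)^{d-1}$ chords, so it has $\ell_k^{1+o(1)}$
vertices. Consequently,
\[
m_p(\mu)=\sum_{k\ge k_0}\ell_k^{\,p+1-d+o(1)}<\infty\qquad\text{for }p<d-1.
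\]

\subsection{Grids behave like solid cubes}

For a cube $Q=z+\{0,\dots,\ell_k\}^d$, let $\mathcal O(Q)$ be the union of $A(Q)$
and all occupied grids of level less than $k$ that are contained in the
$\ell_k$-neighborhood of $Q$. A set is \emph{tied to} $Q$ if one of its vertices
is connected to $A(Q)$ in $\mathcal O(Q)$. This is an increasing event, and it
depends only on the levels below $k$. A vertex $x\in Q$ is \emph{central} in $Q$
if $\ell_k/4\le x_1-z_1\le3\ell_k/4$.

\begin{lemma}\label{lem:tie}
Let $\alpha\ge\alpha_0$, and let $Q$ be a cube of level $k$. Under
$\P_{\alpha\mu}$:
\begin{enumerate}
\item\label{it:chord} each chord of $Q$ is tied to $Q$ with probability at least
$1-2^{-k}$;
\item\label{it:point} each central vertex of $Q$ is tied to $Q$ with probability
at least $(c_0/2)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=k_0$ the grid contains every vertex of $Q$. Let
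$k>k_0$, put $\ell:=\ell_{k-1}$, and assume that $z=\0$. By \eqref{eq:mesh} we have
$w_k\le\ell/4$.

\emph{Part a).} By symmetry, consider a chord $S$ in the first coordinate
direction. The grid $A(Q)$ contains a parallel chord $S'$ at distance at most
$\ell/4$. For $0\le i<\ell_k/(8\ell)$, consider the cubes of level $k-1$ that meet
both $S$ and $S'$ and whose smallest first coordinate lies in
$[8i\ell,(8i+1)\ell]$. There are at least $2^{-d}(\ell+1)^d$ of them, so with
probability at least $c_0$ one is occupied. Select such a cube $Q'$ by a fixed
rule. Each of $S$ and $S'$ contains a chord of $Q'$. The lower levels are
independent of $Q'$, so both chords are tied to $Q'$ with conditional probability
at least $1-2^{2-k}\ge1/2$. In that case $S$ is tied to $Q$, because
$\mathcal O(Q')\subseteq\mathcal O(Q)$.

The $i$-th attempt involves only animals whose first coordinates lie in
$[(8i-1)\ell,(8i+3)\ell]$. The attempts are thus independent. By \eqref{eq:k0},
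they all fail with probability at most $2^{-k}$.

\emph{Part b).} Let $x$ be central in $Q$. Let $S'\subseteq A(Q)$ be a chord in the
first coordinate direction at distance at most $\ell/4$ from $x$. At least
$2^{-d}(\ell+1)^d$ cubes of level $k-1$ have $x$ as a central vertex and meet $S'$.
With probability at least $c_0$ one of them, say $Q'$, is occupied. Since
$\ell\le\ell_k/4$, the segment $S'$ contains a chord of $Q'$. By the induction
hypothesis and the Harris inequality, both $x$ and this chord are tied to $Q'$
with conditional probability at least $\frac12(c_0/2)^{k-1}$. In that case $x$ is
tied to $Q$.
\end{proof}

\subsection{Separation of scales}

Put $R_j:=16^j\ell_j$, so that $R_j/\ell_i\le16^{-i}$ for all $i>j$. The next lemma
describes the zoo in the box $B_{2R_j}$. Its first part uses the renormalization
inequality of Gou\'er\'e \cite{Gou08}.

\begin{lemma}\label{lem:scales}
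Consider the zoo of intensity $\alpha\mu$ with $\alpha\le2$, together with an
independent Bernoulli percolation of parameter $\delta\le\delta_0$. For each $j$,
the union $\mathcal U_j$ of the Bernoulli edges and the occupied grids of level at
most $j$ does not percolate. Moreover, almost surely, for all large $j$:
\begin{enumerate}
\item\label{it:low} $\mathcal U_j$ contains no path from $B_{R_j}$ to a vertex of
norm $2R_j$;
\item\label{it:mid} every occupied cube of level $k>j$ that meets $B_{2R_j}$
contains $B_{2R_j}$;
\item\label{it:high} no occupied grid of level $k>j+g(j)$ meets $B_{2R_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$, and let $r$ be a power of $16$. Let $F(x,r)$ be the event that there is a
path inside $B(x,2r)$ from $B(x,r)$ to distance $2r$ from $x$ that uses only
Bernoulli edges and occupied grids of side length at most $r\wedge\ell_j$. It
depends only on edges and animals contained in $B(x,3r)$. Call its probability
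$\pi(r)$. Then $\pi(1)\le L\delta$.

At most one level has side length in $(r,16r]$. The expected number of occupied
cubes of this level that meet $B_{32r}$ is at most
$65^d\alpha\varepsilon\le L\varepsilon$. Suppose that there is no such cube, or
that $r\ge\ell_j$. Then $F(\0,16r)$ implies $F(x,r)\cap F(y,r)$ for some
$x,y\in r\Z^d$ of norms $16r$ and $32r$. There are at most $L$ such pairs, and for
each of them the two events are independent. Hence
\[
\pi(16r)\le L\pi(r)^2+L\varepsilon\,\mathbf 1\{r<\ell_j\}.
\]
By the choice of $\varepsilon$ and $\delta_0$, induction gives $L\pi(r)\le1/2$ for
all $r$, and then $\pi(16^n\ell_j)\le2^{-2^n}$ for $n\ge0$. So $\mathcal U_j$ does
not percolate, and \ref{it:low} fails with probability at most $2^{-2^j}$.

At most $CR_j\ell_k^{d-1}$ cubes of level $k>j$ meet $B_{2R_j}$ without containing
it. Thus \ref{it:mid} fails with probability at most
$C\sum_{k>j}R_j/\ell_k\le C16^{-j}$.

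Finally, let $k>j+g(j)$, so that $s(k)>j$ by \eqref{eq:mesh}. At most
$C\ell_kR_j^{d-1}$ translates of a chord of length $\ell_k$ meet $B_{2R_j}$. The
expected number of occupied grids of level $k$ that meet this box is therefore at
most $C(R_j/w_k)^{d-1}\le C16^{-s(k)}$. At most $g(i)$ levels $k$ have $s(k)=i$. So
\ref{it:high} fails with probability at most $C\sum_{i>j}g(i)16^{-i}$.

All three bounds are summable in $j$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{The two thresholds}

Call $j\ge k_0$ a \emph{gap} if no occupied cube with level in $(j,j+g(j)]$
contains the origin. At each level, the cubes containing the origin have total
$\mu$-mass $\varepsilon$. For $\alpha\le1$ we therefore have
\begin{equation}\label{eq:gap}
e^{-1}(j\log^2j)^{-\alpha}\le\P_{\alpha\mu}(j\text{ is a gap})
=e^{-\alpha\varepsilon g(j)}\le(j\log^2j)^{-\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
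\emph{The susceptibility threshold.} Since $d\ge3$, we have $m_1(\mu)<\infty$, and
so $\as^\mu>0$ by Lemma~\ref{lem:basic}\,\ref{it:open}. Let $x\in B_{\ell_k/4}$.
Both $\0$ and $x$ are central in at least $4^{-d}(\ell_k+1)^d$ cubes of level $k$.
Under $\P_{\alpha_0\mu}$, one of these is occupied with probability at least some
$c>0$ that does not depend on $k$. Lemma~\ref{lem:tie}\,\ref{it:point} and the
Harris inequality give $\P_{\alpha_0\mu}(\0\lra x)\ge c(c_0/2)^{2k}$. Hence
\[
\chi(\alpha_0\mu)\ge c\,(\ell_k/2)^d(c_0/2)^{2k}\xrightarrow[k\to\infty]{}\infty,
\]
and $\as^\mu\le\alpha_0$.

\emph{No percolation for $\alpha<1$ and $\delta\le\delta_0$.} Put $j_1:=k_0$ and
$j_{n+1}:=j_n+g(j_n)$, so that $j_n=O(n\log n)$. The events that $j_n$ is a gap are
independent, and by \eqref{eq:gap} their probabilities have infinite sum. Almost
surely there is thus a gap $j$ for which the three conclusions of
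Lemma~\ref{lem:scales} hold. By \ref{it:mid} and \ref{it:high}, no occupied grid
of level greater than $j$ meets $B_{2R_j}$. By \ref{it:low}, the cluster of the
origin in the enhanced model is then contained in $B_{2R_j}$.

\emph{Percolation for $\alpha=1$.} Consider occupied cubes $Q'\subseteq Q$
containing the origin, of levels $j$ and $k\in(j,j+g(j)]$. By \eqref{eq:mesh}, the
grid $A(Q)$ contains a chord of $Q'$. Condition on the levels $j$ and above. By
Lemma~\ref{lem:tie}\,\ref{it:chord}, the grids $A(Q')$ and $A(Q)$ lie in different
clusters with probability at most $2^{-j}$. The expected number of such
disconnected pairs is at most $\sum_j\varepsilon^2g(j)2^{-j}<\infty$. By
\eqref{eq:gap}, the expected number of gaps is finite as well.

Hence, almost surely, there is $J$ such that for all $j\ge J$ the level $j$ is not
a gap, Lemma~\ref{lem:scales}\,\ref{it:mid} holds, and no disconnected pair has
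its smaller cube at level $j$. Since $J$ is not a gap, some occupied cube
$Q'\ni\0$ has a level $j>J$. Since $j$ is not a gap, some occupied cube $Q\ni\0$
has its level in $(j,j+g(j)]$. Then $Q\supseteq B_{2R_j}\supseteq Q'$, so $A(Q')$
and $A(Q)$ lie in the same cluster. Iterating, we find a cluster that contains
grids of arbitrarily high levels. An infinite cluster thus exists almost surely,
and $\theta(\mu)>0$ by translation invariance.

The last two steps show that $\ac^\mu=\ac^\mu(\delta)=1$ for $\delta\le\delta_0$.
This proves parts~\ref{it:gap}, \ref{it:jump} and \ref{it:insens}. A truncation
keeps only finitely many levels, so part~\ref{it:trunc} follows from the first
assertion of Lemma~\ref{lem:scales}.
\end{proof}

\end{document}
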